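\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\,\mathrm{d}\mu}

\keywords{Yamabe invariant, $Q$-curvature, Paneitz operator, continuity method}
\subjclass[2020]{53C18, 58J05}

\begin{document}
\title[A short continuity argument for positive $Q$-curvature]{A short continuity argument for positive $Q$-curvature and scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a closed Riemannian manifold with $n\geq5$ and positive Yamabe invariant. Gursky--Hang--Lin ($n\geq 6$) and M.~Li ($n\geq 5$) showed that $[g]$ contains a metric with positive scalar curvature and positive $Q$-curvature whenever $Y_4^*(M,[g])>0$. Li also showed that $Q_g\geq0$, $Q_g\not\equiv0$ forces both the scalar curvature and the Paneitz operator to be positive. We give a short, self-contained proof of both theorems. We add a large multiple of the scalar curvature to the $Q$-curvature and remove it by the continuity method. Along this path every solution is a subsolution of one fixed linear equation, so standard linear estimates suffice.
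\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\geq5$. The model for the results below is a basic fact from the Yamabe problem (see \cite{LP}). The Yamabe invariant
\[
Y(M,[g]):=\inf_{\tilde g\in[g]}\frac{\int_MR_{\tilde g}\dv_{\tilde g}}{\Vol_{\tilde g}(M)^{\frac{n-2}{n}}}
\]
is positive exactly when $[g]$ contains a metric of positive scalar curvature. Such a metric is supplied by the first eigenfunction of the conformal Laplacian.

To state the fourth order analogue, put
\[
a:=\frac{n-4}{2},\qquad J_g:=\frac{R_g}{2(n-1)},\qquad A_g:=\frac{\Ric_g-J_gg}{n-2}.
\]
The $Q$-curvature and the Paneitz operator are
\begin{align}
Q_g&=-\Delta_gJ_g-2|A_g|^2+\frac n2J_g^2,\label{eq:Q}\\
P_g\varphi&=\Delta_g^2\varphi+\operatorname{div}_g\bigl(4A_g(\nabla\varphi,\cdot)-(n-2)J_g\,\mathrm d\varphi\bigr)+aQ_g\varphi.\label{eq:P}
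\end{align}
For $u>0$ write $g_u:=u^{2/a}g=u^{\frac{4}{n-4}}g$. The conformal transformation laws are
\begin{gather}
P_g(u\varphi)=u^{1+4/a}P_{g_u}\varphi,\qquad P_gu=a\,u^{1+4/a}Q_{g_u},\label{eq:Qlaw}\\
F_g(u):=-\Delta_gu-\frac{|\nabla u|^2}{a\,u}+aJ_gu=a\,u^{1+2/a}J_{g_u}.\label{eq:Jlaw}
\end{gather}
We write $P_g>0$ if there is $\lambda>0$ with $\int_M\varphi P_g\varphi\dv_g\geq\lambda\int_M\varphi^2\dv_g$ for all $\varphi$. By \eqref{eq:Qlaw}, this property depends only on $[g]$. When $Y(M,[g])>0$, we also use the invariant of Gursky, Hang and Lin \cite{GHL},
\begin{equation}\label{eq:Ystar}
Y_4^*(M,[g]):=\inf_{u>0,\ R_{g_u}>0}\frac{\int_MuP_gu\dv_g}{\|u\|_{L^{2n/(n-4)}}^2}
=a\inf_{\tilde g\in[g],\ R_{\tilde g}>0}\frac{\int_MQ_{\tilde g}\dv_{\tilde g}}{\Vol_{\tilde g}(M)^{\frac{n-4}{n}}}.
\end{equation}

Gursky and Malchiodi \cite{GM} proved that $P_g$ is positive and obeys a strong maximum principle if $R_g\geq0$, $Q_g\geq0$ and $Q_g\not\equiv0$. Positivity for $n\geq6$ goes back to Xu and Yang \cite{XY}. It is then natural to ask which conformal classes contain such a metric. The following answer was obtained for $n\geq6$ and conjectured for $n=5$ in \cite{GHL}. Li \cite{Li} proved it for all $n\geq5$.

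\begin{theorem}\label{thm:one}
If $Y(M,[g])>0$ and $Y_4^*(M,[g])>0$, then some $\tilde g\in[g]$ has $R_{\tilde g}>0$ and $Q_{\tilde g}>0$.
\end{theorem}

Hang and Yang \cite{HY15,HY16} recovered much of the theory of \cite{GM} with $R_g\geq0$ replaced by $Y(M,[g])>0$, and asked whether $P_g$ is still positive. Li's second theorem settles this.

\begin{theorem}\label{thm:two}
If $Y(M,[g])>0$, $Q_g\geq0$ and $Q_g\not\equiv0$, then $R_g>0$ and $P_g>0$.
\end{theorem}

Together, the two theorems give the following characterization.

\begin{corollary}\label{cor}
If $Y(M,[g])>0$, the following are equivalent:
\begin{enumerate}
\item $P_g>0$;
\item $Y_4^*(M,[g])>0$;
\item some $\tilde g\in[g]$ has $R_{\tilde g}>0$ and $Q_{\tilde g}>0$;
\item some $\tilde g\in[g]$ has $Q_{\tilde g}\geq0$ and $Q_{\tilde g}\not\equiv0$.
\end{enumerate}
\end{corollary}

Two approaches to these results are in the literature. Li's starts from a distributional identity of Hang and Yang \cite{HY15} for a power of the Green's function of the conformal Laplacian, which rests on an expansion in conformal normal coordinates. He applies the Krein--Rutman theorem to the singular integral operator in that identity, treats the round sphere separately through a rigidity argument, and invokes the existence of constant $Q$-curvature metrics. Hang \cite{Hang} replaced this last ingredient by unique continuation, and also treated the cases where $P_g$ is not positive. The other approach, in \cite{GHL}, is a continuity method for $Q-\lambda\sigma_2(A)$. The added term is quadratic in the Hessian of the conformal factor, and the a priori estimates need a delicate integral argument. In dimension five, Mete \cite{Mete} carried it out under an extra hypothesis on the initial metric, and suggested that another path might remove that hypothesis.

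The purpose of this note is to prove both theorems with such a path, namely
\begin{equation}\label{eq:intro-path}
a\,(Q_{g_u}+tJ_{g_u})=f\,u^{-\frac{n+4}{n-4}},\qquad J_{g_u}>0,
\end{equation}
where $f>0$ is fixed and $t$ decreases to $0$. Any metric of positive scalar curvature can serve as the starting point. The added term vanishes where $J_{g_u}$ does, so the maximum principle keeps $J_{g_u}$ positive. It also has a sign, so that $P_gu\leq f$, and this linear inequality bounds $u$. Finally, it is linear in $\Delta_gu$, so the higher estimates are routine. None of the ingredients of the first approach listed above is needed. Apart from the implicit function theorem, we use only the maximum principle, the weak Harnack inequality, and the linear $L^p$ and Schauder theory \cite{ADN,GT}.

The general scheme, including the weight on the right of \eqref{eq:intro-path} and the use of $Y_4^*$ to bound $u$, is that of \cite{GHL}. The related equation $Q=cR$ was studied by Ge, Wang and Wei \cite{GWW} on manifolds already satisfying the hypotheses of \cite{GM}. Our contribution is the path \eqref{eq:intro-path} and the estimates along it.

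Section \ref{sec:GM} inserts the parameter $t$ into two arguments of \cite{GM}. Section \ref{sec:path} runs the continuity method, assuming an upper bound for $\min u$. Section \ref{sec:proof} checks this bound under the hypotheses of either theorem. We drop the subscript $g$ when the metric is clear.

\section{Gursky--Malchiodi's lemmas with a parameter}\label{sec:GM}

For $t=0$, the two lemmas below are essentially Lemma 2.1 and Proposition 2.3 of \cite{GM}. The first will keep the scalar curvature positive.

\begin{lemma}\label{lem:max}
Let $Y(M,[g])>0$ and $t\geq0$. If $J\geq0$ and $Q+tJ\geq0$, then $J>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $-\Delta J+(\frac n2J+t)J\geq0$. The strong maximum principle gives $J>0$ or $J\equiv0$, and $Y(M,[g])>0$ excludes the latter.
\end{proof}

The second concerns the self-adjoint elliptic operator
\[
\mathcal L_{g,t}\,\varphi:=P\varphi+t\Bigl(-\Delta\varphi+\frac n2J\varphi\Bigr),
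\]
which will be the linearization of our equation. The computation for $n\geq6$ is that of \cite{XY}. The device for $n=5$ comes from \cite{Gursky,GM}, and was applied to the linearization of the path of \cite{GHL} in \cite{Mete}.

\begin{lemma}\label{lem:pos}
Let $t\geq0$. If $J>0$ and $Q+tJ\geq0$, then for all $\varphi\in C^\infty(M)$,
\[
\int_M\varphi\,\mathcal L_{g,t}\varphi\dv\geq a\int_M(Q+tJ)\varphi^2\dv.
\]
\end{lemma}

\begin{proof}
Since $\frac n2=a+2$, integration by parts shows that the left side equals $B+\int_M\bigl(a(Q+tJ)+2tJ\bigr)\varphi^2\dv$, where
\[
B:=\int_M\Bigl((\Delta\varphi)^2-4A(\nabla\varphi,\nabla\varphi)+\bigl((n-2)J+t\bigr)|\nabla\varphi|^2\Bigr)\dv.
\]
We show that $B\geq0$, using Bochner's formula
\begin{equation}\label{eq:Bochner}
\int_M(\Delta\varphi)^2\dv=\int_M\Bigl(|\nabla^2\varphi|^2+(n-2)A(\nabla\varphi,\nabla\varphi)+J|\nabla\varphi|^2\Bigr)\dv.
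\end{equation}
If $n\geq6$, eliminating $A$ gives
\[
B=\int_M\Bigl(\tfrac{n-6}{n-2}(\Delta\varphi)^2+\tfrac{4}{n-2}|\nabla^2\varphi|^2+\bigl((n-2+\tfrac4{n-2})J+t\bigr)|\nabla\varphi|^2\Bigr)\dv\geq0.
\]
If $n=5$, eliminating $(\Delta\varphi)^2$ gives
\[
B=\int_M\Bigl(|\nabla^2\varphi|^2-A(\nabla\varphi,\nabla\varphi)+(4J+t)|\nabla\varphi|^2\Bigr)\dv.
\]
Expand $\int_M|\nabla^2\varphi-\mathrm d\log J\otimes\mathrm d\varphi|^2\dv\geq0$ and integrate the cross term $-\langle\nabla\log J,\nabla|\nabla\varphi|^2\rangle$ by parts. Together with \eqref{eq:Q} and $Q+tJ\geq0$, this yields
\[
\int_M|\nabla^2\varphi|^2\dv\geq\int_M\frac{-\Delta J}{J}|\nabla\varphi|^2\dv\geq\int_M\Bigl(\frac{2|A|^2}{J}-\frac52J-t\Bigr)|\nabla\varphi|^2\dv.
\]
The terms containing $t$ cancel, and we are left with
\[
B\geq\int_M\frac{2|A|^2-|A|J+\frac32J^2}{J}\,|\nabla\varphi|^2\dv\geq0.\qedhere
\]
\end{proof}

\section{The continuity method revisited}\label{sec:path}

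In this section the background metric $g$ has $J>0$. Fix $T>0$ so large that
\[
f:=a(Q+TJ)>0.
\]
By \eqref{eq:Qlaw} and \eqref{eq:Jlaw}, for $u>0$ we have
\begin{equation}\label{eq:N}
N_{g,t}(u):=Pu+t\,u^{2/a}F(u)=a\,u^{1+4/a}\bigl(Q_{g_u}+tJ_{g_u}\bigr).
\end{equation}
Call a pair $(t,u)$ \emph{admissible} if $t\in[0,T]$, $u$ is smooth and positive, and
\begin{equation}\label{eq:path}
N_{g,t}(u)=f,\qquad J_{g_u}>0.
\end{equation}
This is \eqref{eq:intro-path}, and $(T,1)$ is admissible. Every admissible pair satisfies $Q_{g_u}+tJ_{g_u}>0$ and, by \eqref{eq:Jlaw}, the two inequalities
\begin{equation}\label{eq:key}
Pu\leq f,\qquad 0<F(u)\leq-\Delta u+aJu.
\end{equation}
All our estimates come from \eqref{eq:key}.

\begin{lemma}\label{lem:est}
Given $\Lambda>0$, the admissible pairs $(t,u)$ with $\min u\leq\Lambda$ satisfy a uniform positive lower bound for $u$ and a uniform bound for $\|u\|_{C^k}$, for each $k$.
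\end{lemma}

\begin{proof}
Constants $C$ depend only on $(M,g)$, $T$ and $\Lambda$. By \eqref{eq:key}, $u$ is a positive supersolution of the fixed operator $-\Delta+aJ$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along a finite chain of balls, therefore gives
\begin{equation}\label{eq:Harnack}
\|u\|_{L^1}\leq C\min u\leq C.
\end{equation}

\emph{Upper bound.} Let $S:=(1-\Delta)^{-1}$. This operator is self-adjoint, fixes constants, preserves pointwise inequalities, and is bounded from $L^p$ to $W^{2,p}$ for $1<p<\infty$. By \eqref{eq:P}, $D:=(1-\Delta)^2-P$ is a self-adjoint differential operator of order at most two. Hence $DS$ is bounded on $L^{n/(n-1)}$, and its adjoint $SD$ is bounded on $L^n$. From $Pu\leq f$ we get $(1-\Delta)^2u\leq\max f+Du$, and applying $S$ twice gives
\[
0<u\leq\max f+S(SDu).
\]
Since $S$ maps $L^n$ boundedly into $W^{2,n}\subset L^\infty$, it follows that
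\[
\|u\|_{L^\infty}\leq C+C\|u\|_{L^n}\leq C+C\|u\|_{L^\infty}^{1-1/n}\|u\|_{L^1}^{1/n}.
\]
By \eqref{eq:Harnack}, $u\leq C$. So \eqref{eq:path} and \eqref{eq:key} give
\begin{equation}\label{eq:two-sided}
0\leq f-Pu=t\,u^{2/a}F(u)\leq C(-\Delta u+aJu).
\end{equation}

\emph{Lower bound.} Integrate \eqref{eq:two-sided}, using $\int_MPu\dv=a\int_MQu\dv$ and \eqref{eq:Harnack}. We obtain
\[
0<\int_Mf\dv\leq C\|u\|_{L^1}\leq C\min u.
\]

\emph{Derivatives.} By \eqref{eq:two-sided}, $|Pu|\leq C(1+|\Delta u|)$. The $L^p$ estimate for $P$ and interpolation give
\[
\|u\|_{W^{4,2n}}\leq C\bigl(1+\|u\|_{W^{2,2n}}\bigr)\leq C+\tfrac12\|u\|_{W^{4,2n}},
\]
so $u$ is bounded in $W^{4,2n}\subset C^{3,1/2}$. The right side of $Pu=f-t\,u^{2/a}F(u)$ is a smooth function of the point and of $t$, $u$, $\nabla u$, $\Delta u$ as long as $u>0$. Schauder estimates thus improve a $C^{k,1/2}$ bound to a $C^{k+2,1/2}$ bound for every $k\geq2$.
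\end{proof}

\begin{prop}\label{prop:main}
Suppose there is a constant $\Lambda$ such that $\min u\leq\Lambda$ for every admissible pair $(t,u)$. Then some $\tilde g\in[g]$ has $R_{\tilde g}>0$ and $Q_{\tilde g}>0$.
\end{prop}

\begin{proof}
Let $I\subset[0,T]$ be the set of $t$ that occur in an admissible pair. It contains $T$.

\emph{$I$ is open in $[0,T]$.} Let $(t,u)$ be admissible. By \eqref{eq:N}, we have $N_{g,t}(uv)=u^{1+4/a}N_{g_u,t}(v)$ for all $v>0$. For any metric $h$, differentiating $N_{h,t}(v)=P_hv+t\,v^{2/a}F_h(v)$ at $v=1$ in the direction $\varphi$ gives
\[
P_h\varphi+t\bigl(2J_h\varphi-\Delta_h\varphi+aJ_h\varphi\bigr)=\mathcal L_{h,t}\,\varphi.
\]
The linearization of $N_{g,t}$ at $u$ is therefore $\psi\mapsto u^{1+4/a}\mathcal L_{g_u,t}(\psi/u)$. Since $J_{g_u}>0$ and $Q_{g_u}+tJ_{g_u}>0$, Lemma \ref{lem:pos} shows that the self-adjoint elliptic operator $\mathcal L_{g_u,t}$ has trivial kernel. Hence the linearization is an isomorphism $C^{4,1/2}\to C^{0,1/2}$. For $t'$ near $t$, the implicit function theorem gives a solution of $N_{g,t'}(u')=f$ close to $u$ in $C^{4,1/2}$. It satisfies $u'>0$ and $J_{g_{u'}}>0$, and it is smooth by Schauder theory.

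\emph{$I$ is closed.} Let $(t_i,u_i)$ be admissible with $t_i\to t$. By Lemma \ref{lem:est}, a subsequence of $u_i$ converges smoothly to some $u>0$ with $N_{g,t}(u)=f$ and $J_{g_u}\geq0$. Lemma \ref{lem:max}, applied to $g_u$, gives $J_{g_u}>0$.

Thus $0\in I$. If $(0,u)$ is admissible, then $\tilde g=g_u$ has the required properties.
\end{proof}

\section{Proofs and further remarks}\label{sec:proof}

\noindent{\bf Proof of Theorem \ref{thm:one}.}
The hypotheses are conformally invariant, so we may assume $J_g>0$. For an admissible pair $(t,u)$, \eqref{eq:Ystar} and \eqref{eq:key} give
\[
Y_4^*(M,[g])\,\|u\|_{L^{2n/(n-4)}}^2\leq\int_MuPu\dv\leq\int_Mfu\dv\leq C\|u\|_{L^{2n/(n-4)}}.
\]
Hence $\min u$ is uniformly bounded, and Proposition \ref{prop:main} applies. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:two}.}
Choose $h\in[g]$ with $J_h>0$ and write $g=v^{2/a}h$. Then $P_hv\geq0$ and $P_hv\not\equiv0$. Apply Section \ref{sec:path} with background metric $h$. For an admissible pair $(t,u)$, \eqref{eq:key} gives
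\[
(\min u)\int_MP_hv\dv_h\leq\int_MuP_hv\dv_h=\int_MvP_hu\dv_h\leq\int_Mvf\dv_h.
\]
Again $\min u$ is uniformly bounded, so Proposition \ref{prop:main} provides $\tilde g=g_w$ with $J_{\tilde g}>0$ and $Q_{\tilde g}>0$. Lemma \ref{lem:pos} with $t=0$ gives $P_{\tilde g}>0$, and hence $P_g>0$.

To see that $R_g>0$, we join $\tilde g$ to $g$ as in \cite[Theorem 2.2]{GM}. For $s\in[0,1]$ let $w_s:=(1-s)w+s$. Then $P_gw_s=(1-s)P_gw+saQ_g\geq0$, so each $g_{w_s}$ has nonnegative $Q$-curvature. The set of $s$ with $J_{g_{w_s}}>0$ contains $0$ and is open in $[0,1]$. It is closed by Lemma \ref{lem:max} with $t=0$. Therefore it contains $1$, and $g_{w_1}=g$. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor}.}
If $P_g>0$, then G\aa rding's inequality and the Sobolev embedding give $\int_MuP_gu\dv\geq c\|u\|_{L^{2n/(n-4)}}^2$ for some $c>0$. So (1) implies (2). Theorem \ref{thm:one} shows that (2) implies (3), and (3) clearly implies (4). Finally, Theorem \ref{thm:two} applied to $\tilde g$ shows that (4) implies (1). \qed

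\bigskip

Condition (3) itself forces $Y(M,[g])>0$. Thus a conformal class contains a metric with $R>0$ and $Q>0$ if and only if its Yamabe invariant and its Paneitz operator are both positive.

As in \cite{Li}, the list in Corollary \ref{cor} can be extended by quoting \cite[Theorem 1.1]{HY16}, which we have not used so far. That theorem says that if $Y(M,[g])>0$ and (4) holds, then $P_g$ is invertible with positive Green's function, and $[g]$ contains a metric with $Q\equiv1$. Each of these two conclusions in turn implies (4); for the first, take $\tilde g=g_u$ with $u=P_g^{-1}1>0$. Both are therefore equivalent to (1)--(4).

\end{document}
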